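\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,width=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Boundary Monotonicity\\ in Inverse Medium Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lakshtanov and Lechleiter showed that the sign of the difference of two smooth contrasts on the boundary of their common support decides from which side the eigenvalues of a normalized difference of far field operators tend to zero.
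We give a short proof of this principle, including the case of indefinite boundary values and that of contrasts agreeing on the boundary to any finite order.
Beyond textbook facts on the direct problem, it uses two Green-type identities and the approximation of compact operators by operators of finite rank.
Dirichlet-to-Neumann operators, pseudo-differential calculus and energy estimates are not needed.
The argument applies at every wave number and extends to non-smooth scatterers.
\end{abstract}

\section{Introduction}
Monotonicity methods gain information on an inhomogeneous medium by comparing its far field operator with that of a known test medium.
Let $q_{1,2}$ be real-valued contrasts that are smooth on their common support $\overline D$, with far field operators $F_{1,2}$ and scattering operators $\Sc_{1,2}$.
Lakshtanov and Lechleiter~\cite[Th.~9]{LL} proved that if $q_1-q_2$ has a strict sign on $\partial D$, then at most finitely many eigenvalues of $\Sc_2^\ast(F_1-F_2)$ have a real part of the opposite sign.
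If $q_1-q_2$ takes both signs on $\partial D$, both signs occur infinitely often.
If it vanishes on $\partial D$, its first non-vanishing normal derivative decides.
Their proof computes principal symbols of Dirichlet-to-Neumann operators.
It has to treat interior eigenvalues separately, and for derivatives of order above one it rests on a symbol computation that is omitted in~\cite{LL}.

Parts of this theorem have since become accessible by more elementary means.
The indefinite case follows from two results of Griesmaier and Harrach~\cite[Th.~3.2 \& Th.~4.1]{GH}, who build on~\cite{Geb,HPS}.
The first is a monotonicity inequality, derived from an energy identity and an exterior Neumann-to-Dirichlet operator.
The second is the existence of localized wave functions.
Contrasts of fixed sign in all of $D$ are also covered by abstract theorems on coercive operators with compact perturbations, see~\cite[Th.~3.7]{XZZ} and~\cite[Th.~4.2]{Fur}.
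That a sign condition near $\partial D$ can replace one in all of $D$ was shown by Sylvester~\cite{Syl} and Kirsch~\cite{KirNote} for transmission eigenvalues, and by Audibert~\cite{Aud} for the factorization method.
Coercivity in $L^2(D)$ is however lost when $q_1-q_2$ vanishes on $\partial D$, and we know of no earlier elementary proof of the entire theorem.

Here we prove all cases together.
Write $p=q_1-q_2$, and let $u_g$ be the total field in the second medium for the incident Herglotz wave with density $g$.
On a subspace of finite codimension, the quadratic form of $\Sc_2^\ast(F_1-F_2)$ differs from $k^2\int p|u_g|^2$ by at most half of $k^2\int|p||u_g|^2$.
As the error carries the weight $|p|$, the order to which $p$ vanishes on $\partial D$ plays no role.
It remains to compare the contributions of the positive and the negative part of $p$, and a single identity for cut-off functions does this in both the definite and the indefinite case.
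The individual devices have predecessors, which we name where they are used.
The gain over the works above is that the energy identity, the boundary operators, the coercivity arguments and the construction of localized sequences all drop out.

Section~\ref{se:direct} collects what we need on the direct problem, and Section~\ref{se:fac} estimates the quadratic form.
Section~\ref{se:mono} proves the monotonicity principle (Theorem~\ref{th:main}).
Section~\ref{se:appl} draws two consequences for the inverse problem.

\section{The direct scattering problem}\label{se:direct}
Fix $d\in\{2,3\}$, a wave number $k>0$, and a non-empty bounded open set $D\subset\R^d$.
Contrasts are real-valued functions $q\in L^\infty(D)$.
Contrasts and sources $f\in L^2(D)$ are extended by zero to $\R^d$.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Sd)$.
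Both products are linear in the first argument.

A solution $w$ of $\Delta w+k^2w=0$ outside a ball is \emph{radiating} if it satisfies Sommerfeld's radiation condition.
Its far field $w^\infty$ is defined by
\[
  w(r\hat x)=\gamma_d\frac{e^{\ii kr}}{r^{(d-1)/2}}\big(w^\infty(\hat x)+O(1/r)\big),
  \qquad \gamma_2=\frac{e^{\ii\pi/4}}{\sqrt{8\pi k}},\quad \gamma_3=\frac1{4\pi}.
\]
We use the following standard facts, see~\cite[Ch.~2 \& Ch.~8]{CK}, \cite[Ch.~7]{KirBook}, and for the last one also~\cite[Th.~17.2.6]{Hor}.
\begin{itemize}
\item \emph{Well-posedness.} For $f\in L^2(D)$, the equation $\Delta w+k^2(1+q)w=-f$ in $\R^d$ has a unique radiating solution $w=G_qf\in H^2_\loc(\R^d)$, which depends continuously on $f$. In particular, $G_q$ is compact as an operator on $L^2(D)$.
\item \emph{Rellich's lemma.} A radiating solution outside a ball vanishes there if its far field vanishes.
\item \emph{Unique continuation.} An $H^2_\loc$-solution of $\Delta w+k^2(1+q)w=0$ in a connected open set vanishes identically if it vanishes in a non-empty open subset.
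\end{itemize}

For $g\in L^2(\Sd)$ set $v_g(x)=\int_{\Sd}e^{\ii kx\cdot\theta}g(\theta)\dd S(\theta)$, and define the compact operator $H:L^2(\Sd)\to L^2(D)$ by $Hg=v_g|_D$.
The operator $G_0$ is the convolution with the radiating fundamental solution $\Phi$, and $G_0f$ has far field $H^\ast f$.
The imaginary part of $\Phi(x)$ is $J_0(k|x|)/4$ for $d=2$ and $\sin(k|x|)/(4\pi|x|)$ for $d=3$.
In both cases it equals $k|\gamma_d|^2\int_{\Sd}e^{\ii kx\cdot\theta}\dd S(\theta)$, so that
\begin{equation}\label{eq:free}
  G_0-G_0^\ast=\ii\kappa HH^\ast\quad\text{on }L^2(D),\qquad \kappa=2k|\gamma_d|^2 .
\end{equation}

The total field for the incident wave $v_g$ is $u_g=v_g+G_q(k^2qv_g)$.
It solves $\Delta u_g+k^2(1+q)u_g=0$ in $\R^d$ and satisfies $u_g=v_g+G_0(k^2qu_g)$.
The far field operator $F$ maps $g$ to the far field $H^\ast(k^2qu_g)$ of $u_g-v_g$ and is therefore compact.
The scattering operator is $\Sc=I+\ii\kappa F$.
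We note that
\begin{equation}\label{eq:inj}
  u_g=0\text{ in a non-empty open set}\quad\Longrightarrow\quad g=0 .
\end{equation}
Indeed, unique continuation gives $u_g=0$ in $\R^d$, hence $v_g=0$ in $\R^d$, and the Fourier transform is injective.

The next lemma is known, compare the proof of~\cite[Lemma~2]{LL}.
We derive it from~\eqref{eq:free}.

\begin{lemma}\label{th:green}
If $f\in L^2(D)$ and $w=G_qf$, then
\begin{equation}\label{eq:green}
  (f,u_g)=\langle w^\infty,\Sc g\rangle\qquad\text{for all }g\in L^2(\Sd).
\end{equation}
Moreover, $\Sc$ is unitary.
\end{lemma}
\begin{proof}
Set $a=k^2qu_g$ and $b=f+k^2qw$.
Then $u_g=v_g+G_0a$ and $w=G_0b$, with $Fg=H^\ast a$ and $w^\infty=H^\ast b$.
Since $q$ is real, $(f,u_g)=(b,u_g)-(w,a)$, and~\eqref{eq:free} gives
\[
  (f,u_g)=(b,Hg+G_0a)-(G_0b,a)
  =\langle H^\ast b,g\rangle-\ii\kappa\langle H^\ast b,H^\ast a\rangle
  =\langle w^\infty,\Sc g\rangle .
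\]
For $f=k^2qv_h$ this reads $\langle h,Fg\rangle=\langle Fh,\Sc g\rangle$.
Thus $F=F^\ast\Sc$ and $\Sc^\ast\Sc=\Sc-\ii\kappa F=I$.
As $F$ is compact, the isometry $\Sc$ is onto.
\end{proof}

\section{Factorization via total fields}\label{se:fac}
Consider two contrasts $q_{1,2}$ with associated operators $G_{1,2}$, $F_{1,2}$ and $\Sc_{1,2}$.
From now on, $u_g$ always denotes the total field for $q_2$.
We set
\[
  A=\Sc_2^\ast(F_1-F_2),\qquad p=q_1-q_2,\qquad
  E_\pm(g)=k^2\int_D\max(\pm p,0)\,|u_g|^2\dd x .
\]
As observed in~\cite[Lemma~1]{LL}, the compact operator $A$ is normal, because $I+\ii\kappa A=\Sc_2^\ast\Sc_1$ is unitary.
Hence $L^2(\Sd)$ has an orthonormal basis $(\psi_j)_{j\in\mathbb N}$ with $A\psi_j=\lambda_j\psi_j$, and
\begin{equation}\label{eq:spec}
  \Re\langle Ag,g\rangle=\sum_{j}(\Re\lambda_j)\,|\langle g,\psi_j\rangle|^2 .
\end{equation}

We say that a statement holds for \emph{nearly all} $g$ if it holds on a closed subspace of finite codimension in $L^2(\Sd)$.
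Finitely many such statements hold simultaneously for nearly all $g$.
If $T$ is compact on $L^2(D)$, if $J:L^2(\Sd)\to L^2(D)$ is bounded, and if $\varepsilon>0$, then
\begin{equation}\label{eq:small}
  \|TJg\|\le\varepsilon\|Jg\|\qquad\text{for nearly all }g .
\end{equation}
To see this, choose $T_0$ of finite rank with $\|T-T_0\|\le\varepsilon$ and take $g\in\ker(T_0J)$.

The following estimate takes the place of the monotonicity inequality of~\cite{GH}.
It starts from the factorization in~\cite[Lemma~2]{LL}, which we reprove as~\eqref{eq:fac}.
The compact term is absorbed as in~\cite{Fur}, but relative to the weight $|p|$.
Such weights are familiar from the factorization method~\cite[Ch.~4]{KG}.

\begin{lemma}\label{th:form}
For both choices of sign,
\begin{equation}\label{eq:form}
  \pm2\Re\langle Ag,g\rangle\ \ge\ E_\pm(g)-3E_\mp(g)\qquad\text{for nearly all }g .
\end{equation}
\end{lemma}
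\begin{proof}
Write the total field for $q_1$ as $u_g+w$.
Then $w$ is radiating with far field $(F_1-F_2)g$.
Subtracting the two Helmholtz equations shows that
\[
  w=G_2\big(k^2p(u_g+w)\big)=G_1(k^2pu_g).
\]
Apply Lemma~\ref{th:green} to the first representation and then insert the second:
\begin{equation}\label{eq:fac}
  \langle Ag,g\rangle=k^2\big(p(u_g+w),u_g\big)
  =E_+(g)-E_-(g)+k^4\big(G_1(pu_g),pu_g\big).
\end{equation}
By~\eqref{eq:small}, for nearly all $g$ the modulus of the last term is at most
\[
  \varepsilon k^4\|pu_g\|^2\le\varepsilon k^2\|p\|_\infty\big(E_+(g)+E_-(g)\big).
\]
Any $\varepsilon>0$ with $\varepsilon k^2\|p\|_\infty\le1/2$ yields~\eqref{eq:form}.
\end{proof}

\section{Monotonicity via cut-off functions}\label{se:mono}
Assume in this section that $p$ is continuous in the open set $D$.
To compare $E_+$ with $E_-$, take a real-valued $\chi\in C_c^\infty(D)$ and define
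\[
  Q_\chi f=2\nabla\chi\cdot\nabla w+(\Delta\chi)w,\qquad w=G_2f .
\]
The operator $Q_\chi$ is compact on $L^2(D)$, since $G_2$ maps continuously into $H^2_\loc(\R^d)$.
Further, $Q_\chi f$ is supported in $\supp\nabla\chi$.
The function $\chi w\in H^2(\R^d)$ has compact support and satisfies $(\Delta+k^2(1+q_2))(\chi w)=Q_\chi f-\chi f$.
Multiplying by $\overline{u_g}$ and integrating by parts twice, we obtain
\begin{equation}\label{eq:cut}
  (f,\chi u_g)=(Q_\chi f,u_g)\qquad\text{for all }f\in L^2(D),\ g\in L^2(\Sd).
\end{equation}

Both of the next two lemmas come from this identity.
As~\eqref{eq:form} is symmetric in the two signs, we prove each of them for the upper sign only.
The first expresses the idea from~\cite{Syl,KirNote,Aud} that a layer near the boundary dominates the interior.

\begin{lemma}\label{th:finite}
If $\pm p>0$ in $D\setminus K$ for some compact set $K\subset D$, then $\pm\Re\lambda_j>0$ for all but finitely many $j$.
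\end{lemma}
\begin{proof}
Choose $\chi\in C_c^\infty(D)$ equal to one near $K$.
Then $\Sigma=\supp\nabla\chi$ is a compact subset of $D\setminus K$, so that $p\ge c$ on $\Sigma$ for some $c>0$.
Identity~\eqref{eq:cut} states that $\chi u_g=Q_\chi^\ast(\one_\Sigma u_g)$.
Since $p$ can be negative only in $K$, it follows from~\eqref{eq:small} that for nearly all $g$
\[
  E_-(g)\le k^2\|p\|_\infty\|\chi u_g\|^2
  \le\varepsilon^2k^2\|p\|_\infty\|\one_\Sigma u_g\|^2
  \le\frac{\varepsilon^2\|p\|_\infty}{c}\,E_+(g).
\]
Fix $\varepsilon$ such that the last fraction is at most $1/4$.
By~\eqref{eq:form} and~\eqref{eq:inj}, there is a subspace $Y$ of finite codimension with
\[
  2\Re\langle Ag,g\rangle\ge\tfrac14E_+(g)>0\qquad\text{for }g\in Y\setminus\{0\}.
\]
By~\eqref{eq:spec}, the span of all $\psi_j$ with $\Re\lambda_j\le0$ meets $Y$ only in zero.
It therefore has finite dimension.
\end{proof}

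The second lemma is the far field counterpart of~\cite[Th.~1.1]{HPS}.
Its proof condenses the duality argument behind localized potentials~\cite{Geb,HPS,GH} to the construction of one source without far field.

\begin{lemma}\label{th:infinite}
If $\pm p\ge0$ and $p\not\equiv0$ in some unbounded, connected, open set $W\subset\R^d$, then $\pm\Re\lambda_j>0$ for infinitely many $j$.
\end{lemma}
\begin{proof}
(1) Choose an open ball $B$ with $\overline B\subset W\cap D$ on which $p\ge c>0$.
Suppose that only finitely many $\Re\lambda_j$ are positive.
By~\eqref{eq:spec} and~\eqref{eq:form}, we then have $E_+\le3E_-$ on a closed subspace $Y$ of finite codimension.
Since $p$ can be negative only in $D\setminus W$, there is a constant $C$ with
\[
  \|u_g\|_{L^2(B)}\le C\|u_g\|_{L^2(D\setminus W)}\qquad\text{for }g\in Y .
\]
The map $u_g|_{D\setminus W}\mapsto u_g|_B$, $g\in Y$, is thus well-defined and extends to a bounded linear operator $R:L^2(D\setminus W)\to L^2(B)$.

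(2) For $h\in L^2(\Sd)$, let $f_h\in L^2(D)$ equal $u_h$ in $B$, equal $-R^\ast(u_h|_B)$ in $D\setminus W$, and vanish elsewhere.
By the definition of $R$, we have $(f_h,u_g)=0$ for all $g\in Y$.
Requiring the same for $g\in Y^\perp$ imposes finitely many linear conditions on $h$.
Hence there is $h\ne0$ with $(f_h,u_g)=0$ for every $g\in L^2(\Sd)$.
By Lemma~\ref{th:green}, the far field of $w=G_2f_h$ vanishes.

(3) By Rellich's lemma, $w=0$ outside a large ball.
The open set $W\setminus\overline B$ is unbounded.
It is also connected, because paths in $W$ can be diverted along a sphere slightly larger than $\partial B$.
As $f_h$ vanishes in this set, so does $w$, by unique continuation.
Now choose $\chi\in C_c^\infty(W\cap D)$ equal to one near $\overline B$.
Then $Q_\chi f_h=0$, and~\eqref{eq:cut} gives
\[
  \|u_h\|_{L^2(B)}^2=(f_h,\chi u_h)=0 .
\]
This contradicts~\eqref{eq:inj}.
\end{proof}

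The monotonicity principle now follows from Taylor's formula.
We denote by $\nu$ the outer unit normal on $\partial D$.

\begin{theorem}\label{th:main}
Let $D$ be smooth and bounded with connected exterior $\R^d\setminus\overline D$, and let $q_{1,2}\in C^\infty(\overline D)$ be real-valued.
Let $m\ge0$ be an integer such that $\partial_\nu^i(q_1-q_2)=0$ on $\partial D$ for $0\le i<m$, and set
\[
  \beta=(-1)^m\,\partial_\nu^m(q_1-q_2)\big|_{\partial D}.
\]
For every $k>0$, the eigenvalues $\lambda_j$ of $\Sc_2^\ast(F_1-F_2)$, counted with multiplicity, have the following properties.

(a) If $\beta<0$ on $\partial D$, then $\Re\lambda_j<0$ for all but finitely many $j$.

(b) If $\beta>0$ on $\partial D$, then $\Re\lambda_j>0$ for all but finitely many $j$.

(c) If $\pm\beta(x_0)>0$ at some $x_0\in\partial D$, then $\pm\Re\lambda_j>0$ for infinitely many $j$.
In particular, both signs occur infinitely often if $\beta$ takes both signs.
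\end{theorem}

\begin{remark}
The case $m=0$ gives parts (a)--(c) of~\cite[Th.~9]{LL}, and the case $m>0$ gives part (d).
The factor $(-1)^m$ is the one in the symbol from~\cite[Lemma~8(d)]{LL}.
We never solve a boundary value problem in $D$, so interior eigenvalues require no separate argument.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For small $\delta>0$, the points $x-t\nu(x)$ with $x\in\partial D$ and $0\le t<\delta$ parametrize a neighborhood of $\partial D$ in $\overline D$.
Uniformly in $x$,
\[
  p\big(x-t\nu(x)\big)=\frac{t^m}{m!}\big(\beta(x)+O(t)\big)\qquad\text{as }t\downarrow0 .
\]
If $\pm\beta>0$ on $\partial D$, then $\pm p>0$ in $D$ outside a compact subset, and Lemma~\ref{th:finite} yields (a) and (b).
If $\pm\beta(x_0)>0$, then $\pm p>0$ in $U\cap D$ for a small open ball $U$ centered at $x_0$.
This ball meets the exterior, so $W=U\cup(\R^d\setminus\overline D)$ is connected.
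Lemma~\ref{th:infinite} yields (c).
\end{proof}

\section{Applications}\label{se:appl}
As in~\cite[Cor.~12]{LL}, the monotonicity principle implies that far field data determine the contrast on the boundary.
The same holds for all its normal derivatives.

\begin{corollary}
Let $D$ be smooth and bounded with connected exterior, and let $q_{1,2}\in C^\infty(\overline D)$ be real-valued.
If $F_1-F_2$ has finite rank, then $\partial_\nu^mq_1=\partial_\nu^mq_2$ on $\partial D$ for all $m\ge0$.
\end{corollary}
\begin{proof}
Otherwise, take the smallest $m$ for which the equality fails.
By Theorem~\ref{th:main}(c), the operator $A$ has infinitely many non-zero eigenvalues and cannot have finite rank.
\end{proof}

Lemmas~\ref{th:finite} and~\ref{th:infinite} require no smoothness of $\partial D$.
They therefore justify the comparison with constant contrasts from~\cite[Sec.~5]{LL} also for domains with corners, such as the square used in the numerical examples there.

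\begin{corollary}
Let $D$ be a bounded Lipschitz domain with connected exterior, and let $q_1\in C(\overline D)$ be real-valued.
For $c\in\R$, let $N_\pm(c)$ be the number of indices $j$ with $\pm\Re\lambda_j>0$ when $q_2=c\one_D$.
Then
\[
  \min_{\partial D}q_1=\sup\{c:\,N_-(c)<\infty\},\qquad
  \max_{\partial D}q_1=\inf\{c:\,N_+(c)<\infty\}.
\]
\end{corollary}
\begin{proof}
If $c<\min_{\partial D}q_1$, then $p>0$ in $D$ near $\partial D$, and $N_-(c)<\infty$ by Lemma~\ref{th:finite}.
If $c>\min_{\partial D}q_1$, then $p<0$ in $U\cap D$ for some open ball $U$ centered on $\partial D$.
Lemma~\ref{th:infinite} with $W=U\cup(\R^d\setminus\overline D)$ then gives $N_-(c)=\infty$.
The second formula follows by exchanging the signs.
\end{proof}

\end{document}
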